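# Recovering nonlinear causal curves from GWAS summary data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Transcriptome-wide association studies and Mendelian randomization usually see the outcome only through per-SNP regression slopes, which are widely thought unable to reveal the shape of a causal effect. We show that they can, because genotypes are skewed and allele frequencies differ across SNPs. With $p$ SNPs in linkage disequilibrium, at most $s$ of them invalid, a $d$-dimensional family of curves is generically identified exactly when $p\ge d+2s$. With infinitely many independent SNPs and a valid majority, every continuous curve of polynomial growth is identified. When SNP effects decay like $j^{-a}$, we determine the risk of estimating the curve, including its constant. For $1/2<a\le1$, the slopes of order $\log n$ SNPs, almost half of which may be invalid, attain the same asymptotic minimax risk as an oracle with complete individual-level data, valid instruments and a known first stage. The threshold $a=1$ is sharp in the normal model for summary data.

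**Keywords:** nonlinear causal effect; summary statistics; invalid instruments; nonparametric instrumental regression; exact minimax risk

## 1 Introduction

Transcriptome-wide association studies (TWAS) and Mendelian randomization (MR) use single nucleotide polymorphisms (SNPs) as instrumental variables (IVs) for an exposure. The outcome data come from a genome-wide association study (GWAS) and, for privacy, are typically released only as linear regression summaries. Many scientific questions, however, concern thresholds, saturation or U-shaped responses.

**Nonlinear effects in TWAS.** Dai et al. (2022) introduced the model
$$\phi(x)=z^\top\theta+w,\qquad y=\beta\phi(x)+z^\top\alpha+\varepsilon$$
for instruments $z$, exposure $x$ and outcome $y$. The causal curve is assumed to be a multiple of the first-stage transformation $\phi$. Its shape is therefore learned from the exposure data, and the GWAS contributes the scalar $\beta$. Their Section 2.3 allows an unrelated curve $\psi$ in the outcome equation. They show that their test remains valid, but remark that $\psi$ generally cannot be estimated consistently from summary statistics. This view persists: Yao et al. (2025, Section 8.3) and St-Pierre et al. (2026) regard individual-level data as necessary for studying nonlinear or nonparametric effects.

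The view is correct for finitely many SNPs and an unrestricted curve. It is also correct under the linearity condition of sliced inverse regression, which leaves only one identified scalar. Genotypes violate that condition in a useful way. The slope of a SNP has an expansion whose $k$th term is the $k$th average derivative of the curve, multiplied by a polynomial of degree $k-1$ in the allele frequency. SNPs with different frequencies separate these terms.

**Other methods.** The closest use of summary data is that of Lin et al. (2022), who treat $x$ and $x^2$ as two exposures. He et al. (2023) fit a flexible curve from individual records, Ren et al. (2023) impute such records, and Pattillo Smith et al. (2024) estimate non-additive heritability from summary statistics. None gives a nonparametric identification or optimality theory for the curve.

For linear models with invalid IVs, the majority rule (Kang et al., 2016) has been extended to several exposures under rank conditions on the first stage (Liang et al., 2022; Mei et al., 2026). Nonparametric IV theory uses the full conditional mean $E(y\mid z)$, both for identification (Newey and Powell, 2003; D'Haultfœuille, 2011; Hu and Shiu, 2018) and for rates (Chen and Reiss, 2011; Chen and Christensen, 2018). For many weak discrete instruments, van der Laan et al. (2025) give inference when an identification gap vanishes. Here we have only one slope per SNP, and we derive the required rank and stability properties from the genotype model.

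Our contributions are as follows.

- We prove that summary statistics identify finite-dimensional families of curves under a sharp order condition, and arbitrary curves under the majority rule (Theorems 1 and 2).
- We construct a confidence band that needs neither $\phi$, nor $\theta$, nor the set of valid IVs (Theorem 3).
- We prove matching lower bounds with exact constants. For slowly decaying effect sizes, summary data lose nothing to first order relative to individual-level data (Theorem 4 and Corollary 1).

## 2 Nonlinear modeling of summary data

Let $z$ be a vector of centered genotypes, and suppose
$$\phi(x)=z^\top\theta+w,\qquad y=\psi(x)+z^\top\alpha+\varepsilon,\qquad w\perp z,\quad E(\varepsilon\mid z)=0,\quad E\varepsilon^2<\infty. \tag{1}$$
The functions $\phi$ and $\psi$ are unknown and unrelated. Confounding may make $w$ and $\varepsilon$ dependent, and SNP $j$ is invalid if $\alpha_j\neq0$.

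We take $\phi$ invertible, and let $w$ be a standard normal variable plus an optional independent term, such as a gamma or Laplace variable. Appendix A.1 states the conditions precisely. Write
$$S=z^\top\theta,\qquad V=S+w,\qquad f=\psi\circ\phi^{-1}.$$
We call $\psi$ *admissible* if $f$ is continuous and has at most polynomial growth.

With $\Sigma=\operatorname{Cov}(z)$, the population summary statistics are
$$\Gamma=\Sigma^{-1}\operatorname{Cov}(z,y)=T\psi+\alpha,\qquad T\psi=\Sigma^{-1}\operatorname{Cov}\{z,\psi(x)\}.$$
The operator $T$ is determined by the law of $(z,x)$. The variance of $y$ adds no information, since that of $\varepsilon$ is unrestricted.

**Definition 1 (Causal curve and identification).** The effect of exposure level $x$ relative to $x'$ is $\Delta_\psi(x,x')=\psi(x)-\psi(x')$. The curve is *identified* in a class of pairs $(\psi,\alpha)$ if, within that class, $T\psi+\alpha=T\psi'+\alpha'$ implies $\Delta_\psi=\Delta_{\psi'}$.

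We observe $\mathcal D_1$, a sample of size $n_1$ on $(z_1,\dots,z_p,x)$, and $\mathcal D_2=(\widehat\Gamma_1,\dots,\widehat\Gamma_p)$, the least-squares slopes from an independent sample of size $n_2$ on $(z,y)$. The slopes are joint for correlated SNPs and marginal for independent SNPs. Put $n=\min(n_1,n_2)$.

### 2.1 Identification of the causal curve

We begin with the TWAS setting of finitely many correlated SNPs.

**Theorem 1.** *Assume Condition A.1. Let $z$ be the centered sum of two independent haplotypes with law $\pi$ on $\{0,1\}^p$. Let $\mathcal V$ be a $d$-dimensional space of admissible curves that contains no nonzero constant. For Lebesgue-almost every $(\theta,\pi)$, the curve is identified in $\{\psi\in\mathcal V,\ \|\alpha\|_0\le s\}$ if and only if*
$$p\ge d+2s.$$
*In that case it can be estimated from $(\mathcal D_1,\mathcal D_2)$ with error $O_p(n^{-1/2})$.*

Next, let $z_1,z_2,\dots$ be independent SNPs with minor allele frequencies $q_j$. Define the average derivatives $m_k$ and polynomials $P_k$ by
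$$m_k=\frac{d^k}{dt^k}Ef(V+t)\Big|_{t=0},\qquad \sum_{k\ge1}P_k(q)t^k=\frac{e^t-1}{1+q(e^t-1)}. \tag{2}$$
Thus $P_1=1$ and $P_2=\frac12-q$, and $P_k$ has degree exactly $k-1$. Lemma 2 shows that, for each $K$,
$$T_j\psi=\sum_{k=1}^KP_k(q_j)\,\theta_j^k\,m_k+O(|\theta_j|^{K+1}). \tag{3}$$
Linear MR keeps only the first term. Together, the terms determine the curve.

**Theorem 2.** *Assume Conditions A.1 and A.2. The curve is identified in the class of all admissible $\psi$ and all $\alpha$ such that*
$$\limsup_{N\to\infty}\frac1N\#\{j\le N:\alpha_j\ne0\}<\frac12 .$$
*Identification fails if equality is allowed.*

No decay rate or separation is required of the effects $\theta_j$. Any finite set of SNPs, including all the strongest ones, may be invalid.

### 2.2 Estimation and inference of the causal curve

Fix an integer $r\ge1$, constants $L,M>0$ and a compact interval $I$ of positive length. Let
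$$\Psi=\Big\{\psi:\ \psi^{(r-1)}\text{ is }L\text{-Lipschitz},\ \max_{0\le i<r}|\psi^{(i)}(0)|\le M\Big\}.$$
For a fixed first stage, let $\mathcal P_s$ be the set of laws (1) with $\psi\in\Psi$, $\|\alpha\|_0\le s$, $\|\alpha\|_2\le M$ and $E\varepsilon^2\le M^2$. The risk of an estimator is
$$\sup_{\mathcal P_s}\ E\sup_{x,x'\in I}|\widehat\Delta(x,x')-\Delta_\psi(x,x')|.$$

Algorithm 1 retains every curve that enough SNPs support. It is a nonparametric form of the searching interval of Guo (2023).

> **Algorithm 1: Confidence band from summary data**
>
> **Input:** $\mathcal D_1$, $\mathcal D_2$, the class $\Psi$ and the bound $s$.
>
> 1. (Stage 1) For $\psi\in\Psi$, let $\widehat T_j\psi$ be the slope of $\psi(x)$ on $z_j$ in $\mathcal D_1$.
> 2. (Stage 2) Put $\delta=(p/n)^{1/2}(\log n)^r$. Let $\widehat\Psi$ consist of the $\psi\in\Psi$ for which $|\widehat\Gamma_j-\widehat T_j\psi|>\delta$ for at most $s$ indices $j\le p$.
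> 3. **Return** the intervals $[\inf_{\widehat\Psi}\Delta_\psi(x,x'),\ \sup_{\widehat\Psi}\Delta_\psi(x,x')]$ and their midpoints $\widehat\Delta(x,x')$. Return zero if $\widehat\Psi$ is empty.

Suppose $|\theta_j|=j^{-a+o(1)}$ with $a>1/2$. Smaller $a$ means a more polygenic exposure. Define
$$\ell_n=\max(s,\log n),\qquad J_n=\frac{\log n}{2a\log\ell_n-\log\log n},$$
$$\rho(J)=\frac{2\mathcal K_rL}{(\min_I\phi')^{r}}\,(2J)^{-r/2},\qquad \mathcal K_r=\frac4\pi\sum_{l\ge0}\frac{(-1)^{l(r+1)}}{(2l+1)^{r+1}} .$$
Here $\mathcal K_r$ is the Favard constant, with $\mathcal K_1=\pi/2$. The proofs show that the data determine about $J_n$ average derivatives, and that $J$ average derivatives determine the curve to accuracy $\rho(J)$.

**Theorem 3.** *Assume Conditions A.1–A.3. Uniformly over $\mathcal P_s$, with probability $1-O\{(\log n)^{-2r}\}$, the intervals of Algorithm 1 cover all $\Delta_\psi(x,x')$ and have half-length at most $(1+o(1))\rho(J_n)$ for $x,x'\in I$. The risk of $\widehat\Delta$ is at most $(1+o(1))\rho(J_n)$.*

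The algorithm does not use $a$, so it adapts to the distribution of effect sizes.

### 2.3 Comparison with individual-level data

We consider two experiments in which the first stage is known.

- The *oracle* knows that $\alpha=0$ and observes $n$ complete records $(z,x,y)$, including every SNP.
- In the *normal summary model* (Zhao et al., 2020), one observes independent $\widehat\Gamma_j\sim N(\Gamma_j,\sigma_j^2/n)$ for $j\le p$. The $\sigma_j$ are known and bounded away from $0$ and $\infty$.

**Theorem 4.** *Assume Conditions A.1–A.3.*

*(i) The minimax risk of the oracle is $(1+o(1))\rho(J_n^\circ)$, where*
$$J_n^\circ=\frac{\log n}{\min(2a-1,1)\log\log n}.$$

*(ii) If $s\ge\log n$, the minimax risk over $\mathcal P_s$ in the normal summary model is $(1+o(1))\rho(J_n)$.*

**Corollary 1.** *Assume Conditions A.1–A.3, $\log n_1\sim\log n_2$ and $s\le(\log n)^{1+o(1)}$.*

*(i) If $a\le1$, the minimax risk based on $(\mathcal D_1,\mathcal D_2)$ and that of the oracle with $n_2$ records are both asymptotic to*
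$$\frac{2\mathcal K_rL}{(\min_I\phi')^{r}}\left\{\frac{(2a-1)\log\log n}{2\log n}\right\}^{r/2}.$$

*(ii) If $a>1$, the ratio of the two risks lies between $1$ and $(2a-1)^{r/2}+o(1)$. In the normal summary model with $s\ge\log n$, it tends to $(2a-1)^{r/2}$.*

Part (i) concerns the actual least-squares slopes and uses no normal approximation. It shows that the logarithmic rate is intrinsic to the IV problem and is not caused by summarizing the data.

## 3 Examples

**Example 1 (Quadratic effect).** For independent SNPs and $\psi=\beta_1\phi+\beta_2\phi^2$, expansion (3) is exact:
$$\Gamma_j=\beta_1\theta_j+\beta_2(1-2q_j)\theta_j^2+\alpha_j .$$
A U-shaped effect thus appears as a second regressor in the usual plot of $\Gamma_j$ against $\theta_j$.

**Example 2 (Elliptical instruments).** If $E(z\mid S)$ is linear in $S$, then $E(z\mid S)=\Sigma\theta S/(\theta^\top\Sigma\theta)$. Hence $T\psi$ is a multiple of $\theta$ for every $\psi$, as in Brillinger (1982), and only one scalar is identified.

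**Example 3 (Invisible curves).** Let the SNPs be independent and $w$ normal. Choose a complex $\zeta$ with $1-q_j+q_je^{\zeta\theta_j}=0$ for some $j$, and put $f(v)=\operatorname{Re}e^{\zeta v}$. Every slope of $e^{\zeta V}$ contains this vanishing factor, because SNP $j$ has two independent alleles. So $T\psi=0$. The curve is bounded if $q_j=1/2$ and grows exponentially otherwise. Theorem 2 therefore needs both $q_j\ne1/2$ and a growth restriction.

## 4 Discussion and conclusions

Linear GWAS summaries determine a nonlinear causal curve, and they do so robustly to invalid IVs. For polygenic exposures, they attain the exact asymptotic risk of individual-level IV regression.

The results have limits. The rates are logarithmic, so they do not promise fine resolution at present sample sizes. Theorems 2–4 idealize the genome as infinitely many independent SNPs, and only Theorem 1 covers a single correlated region. We have not studied the computation of Algorithm 1 or its performance on data.

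The oracle lower bound is for the usual nonparametric IV restriction $E(\varepsilon\mid z)=0$. Under the stronger assumption $(w,\varepsilon)\perp z$ of Dai et al., Theorems 1–3 and 4(ii) still hold, but individual records may carry more information. Finally, when $a>1$ and $s$ is much smaller than $\log n$, we obtain the rate but only bounds on the constant.

## Appendix A Supplementary results and technical proofs

### A.1 Regularity conditions and supplementary results

**Condition A.1.** (i) $\phi$ is a homeomorphism from an open interval onto $\mathbb R$.

(ii) $w=w_0+w_1$ with independent terms. Here $w_0\sim N(0,1)$, while $w_1$ is centered and infinitely divisible, has no Gaussian part, and satisfies $Ee^{c|w_1|}<\infty$ for some $c>0$. The case $w_1=0$ is included.

The unit variance of $w_0$ fixes the scale of $\phi$.

**Condition A.2.** (i) The $z_j$ are independent, with $z_j+2q_j\sim\operatorname{Bin}(2,q_j)$. All $\theta_j$ are nonzero, and $\theta,\alpha\in\ell^2$.

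(ii) The $q_j$ are a realization of i.i.d. draws from a bounded density with compact support in $(0,1/2)$.

Statements under Condition A.2 hold for each $\theta$ and almost every realization of $(q_j)$, which is then held fixed.

**Condition A.3.** (i) $|\theta_j|=j^{-a+o(1)}$ for some $a>1/2$.

(ii) $\phi\in C^r(\mathbb R)$, the derivatives $\phi',\dots,\phi^{(r)}$ are bounded, and $\inf\phi'>0$.

(iii) $p\ge(2+c_0)\ell_n$ for a fixed $c_0>0$, and $\log p=o(\log n)$.

Write $\mathcal Ff(u)=\int f(v)e^{-iuv}dv$. The constants $c,C>0$ may change from line to line and may depend on the first stage, the function class and fixed auxiliary parameters. We use four classical facts.

- **Remez.** If $R$ is a polynomial of degree at most $K$ and $E\subset[0,1]$ has measure $|E|>0$, then $\sup_{[0,1]}|R|\le(4/|E|)^K\sup_E|R|$.
- **Bohr–Favard** (Hörmander, 1954). If $F$ is bounded and integrable and $\mathcal FF$ vanishes on $(-\omega,\omega)$, then $\|F\|_\infty\le\mathcal K_r\omega^{-r}\|F^{(r)}\|_\infty$.
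- **Landau–Kolmogorov.** For $0<i<r$, $\|F^{(i)}\|_\infty\le C\|F\|_\infty^{1-i/r}\|F^{(r)}\|_\infty^{i/r}$.
- **Mehler.** The orthonormal Hermite functions $H_k$ satisfy $\sum_ke^{-2\beta k}H_k(u)^2=C_\beta e^{-u^2\tanh\beta}$ for $\beta>0$.

The span of $H_0,\dots,H_J$ consists of $e^{-u^2/2}$ times the polynomials of degree at most $J$. Mehler's formula gives
$$|H_k(u)|\le C_\beta\exp(\beta J-\tfrac12u^2\tanh\beta),\qquad k\le J. \tag{A.1}$$
We also use that the coefficients of a polynomial of degree $K\ge1$ are at most $C^K$ times its sup norm, or its $L^2$ norm, on a fixed interval.

Below, $U$ is either $V$ or $w$, and
$$G(t)=Ef(U+t),\qquad m_k=G^{(k)}(0),\qquad \chi(u)=Ee^{iu(U-w_0)}.$$
When $U=w$ we also write $g$ for $G$, so that $E\{\psi(x)\mid z\}=g(S)$.

### A.2 Technical proofs

**Lemma 1.** *Assume Condition A.1, and also Condition A.2 if $U=V$. Let $\psi$ be admissible.*

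*(i) There are $\lambda,\tau>0$ such that, on the strip $|\operatorname{Im}u|\le\lambda$, we have $\chi=e^\Lambda$ with $\Lambda$ analytic and $|\Lambda''|\le\tau$. For real $u\to\pm\infty$, $\Lambda'(u)=o(|u|)$ and $\Lambda(u)=o(u^2)$.*

*(ii) $G$ is entire and $|G(t)|\le e^{(\operatorname{Im}t)^2/2}E|f(U+\operatorname{Re}t)|$. For real $t$, $|G^{(k)}(t)|\le\sqrt{k!}\,\{Ef(U+t)^2\}^{1/2}$.*

*(iii) If $G$ is constant, so is $f$.*

**Proof.** (i) Since $\sup_j q_j<1/2$, the real part of $1-q_j+q_je^{iu\theta_j}$ is bounded below on a strip, uniformly in $j$. SNP $j$ contributes $2\log(1-q_j+q_je^{iu\theta_j})-2iuq_j\theta_j$ to $\Lambda$. The second derivative of this term is $O(\theta_j^2)$ on the strip. Its first derivative is $O\{|\theta_j|\min(1,|u\theta_j|)\}$ on the real line.

The term $w_1$ contributes $\int(e^{iuv}-1-iuv)\,\nu(dv)$, where the Lévy measure satisfies $\int v^2e^{\lambda|v|}\nu(dv)<\infty$ for small $\lambda$ (Sato, 1999, Theorem 25.3). The second derivative of this term is bounded on the strip. Its first derivative is at most $\int|v|\min(2,|uv|)\,\nu(dv)$ on the real line. Summation and dominated convergence prove (i).

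(ii) Integrate over $w_0$ first. The normal density $\varphi$ satisfies $|\varphi(v-t)|=\varphi(v-\operatorname{Re}t)e^{(\operatorname{Im}t)^2/2}$. Also $G^{(k)}(t)=E\{f(U+t)\mathrm{He}_k(w_0)\}$, where the Hermite polynomial has $E\,\mathrm{He}_k(w_0)^2=k!$.

(iii) If $G\equiv c$, the tempered distribution $\mathcal F(f-c)$ is annihilated by the smooth nonvanishing function $e^{-u^2/2}\chi(u)$. Hence $f\equiv c$. ∎

**Proof of Theorem 1.** Let $\psi_1,\dots,\psi_d$ be a basis of $\mathcal V$, with corresponding functions $g_l$. The matrix
$$(T_j\psi_l)=\Sigma^{-1}\big[\operatorname{Cov}\{z,g_l(z^\top\theta)\}\big]_{l\le d}$$
is real-analytic in $(\theta,\pi)$ on the product of $\mathbb R^p$ and the open simplex, a connected set.

Take $\pi$ to be a product of Bernoulli$(q)$ laws and let $q\downarrow0$. Then $T_j\psi_l\to g_l(\theta_j)-g_l(0)$. By Lemma 1(iii), the functions $g_l-g_l(0)$ are linearly independent. So for any $d$ rows, some $\theta$ makes the limiting determinant nonzero. No $d\times d$ minor therefore vanishes identically, and all are nonzero almost everywhere.

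If $p\ge d+2s$, every nonzero $\psi\in\mathcal V$ then has $\|T\psi\|_0\ge p-d+1>2s$, which gives identification. If $p<d+2s$, some nonzero $\psi$ has $T_j\psi=0$ for $j\le\min(p,d-1)$. Then $\|T\psi\|_0\le2s$, so $T\psi$ is a difference of two $s$-sparse vectors, and identification fails.

For estimation, let $\widehat T$ be the joint least-squares version of $T$ in $\mathcal D_1$. Let $\widehat\psi\in\mathcal V$ minimize the $(s+1)$th largest of the residuals $|\widehat\Gamma_j-\widehat T_j\psi|$. At the true curve this criterion is $O_p(n^{-1/2})$. Hence $\widehat T_j(\widehat\psi-\psi)=O_p(n^{-1/2})$ on at least $p-2s\ge d$ rows. All $d\times d$ submatrices of $\widehat T$ have inverses of order $O_p(1)$, which proves the claim. ∎

The next lemma is a cumulant expansion in the style of Barbour (1986), with an explicit remainder.

**Lemma 2.** *Under Conditions A.1 and A.2, with $U=V$, for all $j$ and $K\ge1$,*
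$$\Big|T_j\psi-\sum_{k=1}^KP_k(q_j)\theta_j^km_k\Big|\le C(2|\theta_j|)^{K+1}\sqrt{(K+1)!}\,.$$
*The constant $C$ depends on $\psi$ only through a polynomial bound on $|f|$.*

**Proof.** Drop the index $j$. Let $b\in\{0,1\}$ be one of the two alleles at this SNP, and put $F(t)=Ef(V-\theta b+t)$. Then
$$T_j\psi=F(\theta)-F(0),\qquad m_k=(1-q)F^{(k)}(0)+qF^{(k)}(\theta).$$
So the difference in the lemma is a linear functional $\mathcal L(F)$. By (2), $\mathcal L(t\mapsto e^{\zeta t})=O(\zeta^{K+1})$ as $\zeta\to0$. Thus $\mathcal L$ annihilates polynomials of degree at most $K$.

We may therefore replace $F$ by its Taylor remainder $R$ of order $K$ at zero. As in Lemma 1(ii), $|F^{(K+1)}|\le C\sqrt{(K+1)!}$ on $[-|\theta|,|\theta|]$. For $0\le k\le K$ this gives
$$R^{(k)}(0)=0,\qquad |R^{(k)}(\theta)|\le C\sqrt{(K+1)!}\,|\theta|^{K+1-k}.$$
The generating function in (2) has modulus at most $1$ when $|t|\le1/2$ and $0\le q\le1/2$, so $|P_k(q)|\le2^k$. Summing over $k$ gives the bound. ∎

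**Proof of Theorem 2.** Let $\psi$ be the difference of two curves that give the same $\Gamma$. Then $T_j\psi=0$ on a set $B$ of indices with positive lower density. Suppose $k\ge1$ is the least index with $m_k\neq0$. Lemma 2 with $K=k$ gives $P_k(q_j)m_k=O(|\theta_j|)$ for $j\in B$. Hence $P_k(q_j)\to0$ along $B$.

By the strong law, for all integers $k,i\ge1$ the set $\{j:|P_k(q_j)|\le1/i\}$ has density $\Pr\{|P_k(q)|\le1/i\}$. This tends to zero as $i\to\infty$, since $P_k$ is a nonzero polynomial. So $B$ has density zero, a contradiction. Thus $m_k=0$ for all $k\ge1$. The entire function $G$ is constant, and so is $\psi$ by Lemma 1(iii).

For the last claim, take any nonconstant admissible $\psi$. Bessel's inequality gives $T\psi\in\ell^2$. Let $\alpha$ equal $-T\psi$ on the odd indices, and let $\alpha'$ equal $T\psi$ on the even indices, each being zero elsewhere. Then $(\psi,\alpha)$ and $(0,\alpha')$ give the same $\Gamma$. ∎

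The rate requires a quantitative version of this argument. We use the small-ball method of Koltchinskii and Mendelson (2015).

**Lemma 3.** *Assume Condition A.2 and fix $\gamma\in(0,1)$. There are $c,\eta>0$ such that, almost surely, the following holds for all large $N$. For all $1\le k\le K\le cN$ and all $b\in\mathbb R^K$,*
$$\Big|\sum_{i=1}^KP_i(q_j)\theta_j^ib_i\Big|\ge\eta^K|\theta_j^kb_k|$$
*for all but at most $\gamma N$ indices $j\le N$.*

**Proof.** Let $R(q)=\sum_{i\le K}\beta_iP_i(q)$. Define a linear functional on power series by $\mathcal L(t^i)=\beta_i$ for $1\le i\le K$, and by zero on the other powers. Expanding (2) in powers of $e^t-1$ gives
$$R(q)=\sum_{l=1}^K(-q)^{l-1}\mathcal L\{(e^t-1)^l\}.$$
Conversely, $t^k=\sum_lc_{kl}(e^t-1)^l$, where $c_{kl}$ is the coefficient of $\zeta^l$ in $\log^k(1+\zeta)$. Cauchy's estimate on $|\zeta|=1/2$ gives $|c_{kl}|\le2^l$. So $|\beta_k|$ is at most $2^{K+1}$ times the largest absolute coefficient of $R$, and hence $|\beta_k|\le C_1^K\sup_{[0,1]}|R|$.

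By Remez's inequality, the set $\{q\in[0,1]:|R(q)|<\eta^K|\beta_k|\}$ has measure at most $4C_1\eta$. Choose $\eta$ so that its probability is at most $\gamma/2$, and apply this with $\beta_i=\theta_j^ib_i$.

Now fix $k$ and $K$. The case $b_k=0$ is trivial, so normalize $b_k=1$. The inequality fails at $j$ exactly when $A_j=(P_i(q_j)\theta_j^{i-k})_{i\le K}$ lies in the slab $\{A:|b^\top A|<\eta^K\}$. The $A_j$ are independent. Each slab is an intersection of two half-spaces, so slabs cut out at most $\{eN/(K+1)\}^{2(K+1)}$ subsets of $N$ points.

By symmetrization and the finite-class maximal inequality, the expected maximum over $b$ of the fraction of failures is at most
$$\frac\gamma2+4\Big\{\frac{K+1}{N}\log\frac{eN}{K+1}\Big\}^{1/2}\le\frac{3\gamma}4,$$
provided $c$ is small. By McDiarmid's inequality, the maximum exceeds $\gamma$ with probability at most $e^{-\gamma^2N/8}$. A union bound over $(k,K)$ and the Borel–Cantelli lemma finish the proof. ∎

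Lemmas 4 and 5 show that $J$ average derivatives determine the curve to accuracy exactly $\rho(J)$. The reduction to such an optimal recovery problem follows Donoho (1994). The bandwidth $\sqrt{2J}$ is familiar from approximation with Hermite weights (Ganzburg, 2008). The additional difficulty is that $1/\chi$ may be very large on the real line and may have poles at a fixed distance from it.

**Lemma 4.** *Assume Conditions A.1, A.2 and A.3(ii), and let $J\to\infty$. Uniformly over differences $\psi$ of two members of $\Psi$ such that*
$$|m_k|\le e^{-3J}J^{k/2},\qquad 1\le k\le J, \tag{A.2}$$
*we have $\sup_{x,x'\in I}|\Delta_\psi(x,x')|\le(2+o(1))\rho(J)$.*

**Proof.** Subtract a constant from $f$ so that $m_0=0$. We still have $|f(v)|\le C(1+|v|)^r$. Fix a small $\gamma>0$.

*Step 1: $G$ is small on a disc.* Let $Q(t)=\sum_{k\le J}m_kt^k/k!$. By (A.2), $|Q(t)|\le e^{-J}$ for $|t|\le\sqrt{2J}$. The function $\{G(t)-Q(t)\}e^{t^2/4}$ vanishes to order at least $J$ at zero. By Lemma 1(ii), it is at most $CJ^{r/2}e^{J/2}$ in modulus on $|t|=\sqrt{2J}$.

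For $|t|^2=2\kappa J$ with $\kappa<1$, we have $|e^{-t^2/4}|=e^{(\operatorname{Im}t)^2/2-\kappa J/2}$. Schwarz's lemma therefore gives
$$|G(t)-Q(t)|\le CJ^{r/2}\exp\big\{\tfrac J2(1-\kappa+\log\kappa)\big\}\,e^{(\operatorname{Im}t)^2/2}.$$
The function $1-\kappa+\log\kappa$ is negative and increasing on $(0,1)$. Hence
$$|G(t)|\le e^{-cJ}e^{(\operatorname{Im}t)^2/2}\qquad\text{for }|t|\le(1-\gamma)\sqrt{2J}. \tag{A.3}$$

*Step 2: deconvolution, one frequency at a time.* For a Schwartz function $b$, let $b(D)f$ be the convolution of $f$ with the kernel $\mathcal F^{-1}b$. Composition corresponds to multiplying symbols. For complex $t$, the map $f\mapsto G(\cdot+t)$ has symbol $e^{iut-u^2/2}\chi(u)$.

Fix a real $\xi$ with $|\xi|\le(1-2\gamma)\sqrt{2J}$. Put $\sigma=\tau+1$ and
$$B_\xi(u)=\Lambda(u)-\Lambda(\xi)-\Lambda'(\xi)(u-\xi),$$
$$\mu_\xi(u)=e^{B_\xi(u)-(\sigma+1)(u-\xi)^2/2},\qquad \nu_\xi(u)=e^{-B_\xi(u)-\sigma(u-\xi)^2/2}.$$
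On the strip, $|B_\xi(u)|\le\tau|u-\xi|^2/2$, so both symbols are bounded by $Ce^{-(\operatorname{Re}u-\xi)^2/2}$. Shifting the contour shows that their kernels are bounded by $Ce^{-\lambda|v|}$, uniformly in $\xi$. In particular,
$$|\mu_\xi(D)f(v)|\le C(1+|v|)^r\qquad\text{for all }v. \tag{A.4}$$

Next, factor the first symbol as
$$\mu_\xi(u)=c_\xi\,e^{-\sigma(u-\xi)^2/2}\,e^{iut_\xi-u^2/2}\chi(u),$$
where $t_\xi=-i\{\xi-\Lambda'(\xi)\}$ and $c_\xi=\exp\{-\xi^2/2-\Lambda(\xi)+\xi\Lambda'(\xi)\}$. With $\varphi_\sigma$ the $N(0,\sigma)$ density, this gives
$$|\mu_\xi(D)f(v)|\le\int\varphi_\sigma(v-v')\,|c_\xi G(v'+t_\xi)|\,dv'.$$
By Lemma 1(i), uniformly in $\xi$,
$$t_\xi=-i\xi+o(\sqrt J),\qquad |c_\xi|\,e^{(\operatorname{Im}t_\xi)^2/2}=e^{o(J)}.$$
For $|v'|\le\gamma\sqrt J$, (A.3) applies and gives $|c_\xi G(v'+t_\xi)|\le e^{-cJ}$. For every $v'$, Lemma 1(ii) gives the bound $e^{o(J)}(1+|v'|)^r$. Using the Gaussian tail of $\varphi_\sigma$, we obtain
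$$|\mu_\xi(D)f(v)|\le e^{-cJ}\qquad\text{for }|v|\le\gamma\sqrt J/2. \tag{A.5}$$

Finally, $\nu_\xi\mu_\xi=e^{-(2\sigma+1)(u-\xi)^2/2}$. Let $W$ be the $N(0,2\sigma+1)$ density. By (A.4) and (A.5),
$$|\mathcal F(fW)(\xi)|=|\nu_\xi(D)\mu_\xi(D)f(0)|\le C\int e^{-\lambda|v|}|\mu_\xi(D)f(v)|\,dv\le Ce^{-c\sqrt J}. \tag{A.6}$$

*Step 3: the constant.* Fix a smooth compactly supported $A$ and write $fA=(fW)(A/W)$. The transform $\mathcal F(fW)$ is bounded, and $\mathcal F(A/W)$ decays faster than any power. So (A.6) implies that $\mathcal F(fA)$ is smaller than any power of $1/J$ on $|u|\le(1-3\gamma)\sqrt{2J}$.

Put $\omega=(1-4\gamma)\sqrt{2J}$. Take a smooth even $b$ with values in $[0,1]$ that equals $1$ on $[-\omega,\omega]$ and vanishes outside the preceding range. Then $b(D)(fA)$ and its first $r$ derivatives are smaller than any power of $1/J$. Applying the Bohr–Favard inequality to $fA-b(D)(fA)$ yields
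$$\|fA\|_\infty\le\mathcal K_r\omega^{-r}\{\|(fA)^{(r)}\|_\infty+o(1)\}. \tag{A.7}$$

Since $\|(fA)^{(r)}\|_\infty$ is bounded, $fA\to0$ uniformly. By the Landau–Kolmogorov inequality, so do its derivatives of order below $r$. As $A$ is arbitrary, $f^{(i)}\to0$ on compact sets for $0\le i<r$. Hence also $\psi^{(i)}\to0$ on compact sets for $1\le i<r$. The chain rule now gives
$$|(fA)^{(r)}|\le2L\,|A|\,(\phi'\circ\phi^{-1})^{-r}+o(1).$$

Choose $0\le A\le1$ equal to $1$ on $\phi(I)$, with $\phi'\circ\phi^{-1}\ge(1-\gamma)\min_I\phi'$ on its support. Then (A.7) gives $\sup_{\phi(I)}|f|\le\{1+O(\gamma)+o(1)\}\rho(J)$. A contrast is at most twice this, and $\gamma$ is arbitrary. ∎

**Lemma 5.** *Under the conditions of Lemma 4, there are curves $\psi=\psi_J\in\Psi$ such that $\|f\|_\infty\to0$, $m_0=\dots=m_J=0$, and*
$$\sup_{x,x'\in I}|\Delta_\psi(x,x')|\ge(1-o(1))\rho(J).$$

**Proof.** Let $\mathcal E$ be the Euler spline, the $2\pi$-periodic function of mean zero with $\mathcal E^{(r)}(t)=\operatorname{sign}(\sin t)$. Its extreme values are $\pm\mathcal K_r$. Its Fourier series is absolutely summable and has no constant term.

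Fix a small $\gamma>0$, and let $x_*$ minimize $\phi'$ on $I$. Take a Gaussian window $A(v)=\exp[-\{v-\phi(x_*)\}^2/(2h^2)]$, with $h$ fixed and so small that
$$\sup_xA\{\phi(x)\}\,\phi'(x)^r\le(1+\gamma)\phi'(x_*)^r .$$
Put $\omega=(1+\gamma)\sqrt{2J}$ and $f_0(v)=\omega^{-r}A(v)\mathcal E(\omega v)$.

The transform $\mathcal Ff_0$ is an absolutely convergent sum of Gaussians centered at nonzero multiples of $\omega$. It is therefore bounded, and it is $O(e^{-cJ})$ for $|u|\le(1+\gamma/2)\sqrt{2J}$. Outside this range, (A.1) with $\tanh\beta>\beta/(1+\gamma)$ gives $|H_k(u)|\le Ce^{-cu^2}$ for $k\le J$. Since $|\chi|\le1$,
$$e_k:=\int\mathcal Ff_0\,\chi\,H_k=O(e^{-cJ})\qquad\text{uniformly in }k\le J.$$

Define $f_1$ by $\mathcal Ff_1=\chi^{-1}\sum_{k\le J}e_kH_k$. Because $|\chi(u)|^{-1}=e^{o(u^2)}$, (A.1) gives
$$\int(1+|u|)^r|H_k/\chi|\,du\le C_\beta e^{\beta J}\qquad\text{for every }\beta>0.$$
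Taking $\beta$ small shows that $f_1$ and its first $r$ derivatives are uniformly $O(e^{-cJ})$.

By construction, $\mathcal F(f_0-f_1)\chi$ is orthogonal to $H_0,\dots,H_J$. For an integrable $f$,
$$m_k=\frac1{2\pi}\int(iu)^ke^{-u^2/2}\chi(u)\,\mathcal Ff(u)\,du .$$
So $f_0-f_1$ has $m_0=\dots=m_J=0$, and so does its real part. Put
$$f=(1-\gamma)L\,\phi'(x_*)^{-r}(f_0-\operatorname{Re}f_1),\qquad \psi=f\circ\phi .$$

The chain rule gives $|\psi^{(r)}|\le(1-\gamma^2)L+o(1)$, and the lower derivatives are $o(1)$. Hence $\psi\in\Psi$ for large $J$. Within distance $O(1/\omega)$ of $\phi(x_*)$, the interval $\phi(I)$ contains both a maximum and a minimum of $\mathcal E(\omega\,\cdot)$. The corresponding contrast is $\{(1-\gamma)(1+\gamma)^{-r}+o(1)\}\rho(J)$. Letting $\gamma\to0$ slowly completes the proof. ∎

**Proof of Theorem 3.** *Sampling error.* The genotypes are bounded, their variances are bounded below, and $Ey^2\le C$. Chebyshev's inequality therefore gives
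$$\Pr(|\widehat\Gamma_j-\Gamma_j|>t)\le C/(nt^2),\qquad 0<t\le1. \tag{A.8}$$

For the first sample, write
$$\psi(x)-\psi(0)=\int\psi'(v)\iota_v(x)\,dv,\qquad \iota_v(x)=1(0<v<x)-1(x<v<0).$$
On $\Psi$ we have $|\psi'(v)|\le C(1+|v|)^{r-1}$. The sample covariance of $z_j$ and $\iota_v(x)$ has $L^2$ error at most $Cn^{-1/2}\Pr(|x|>|v|)^{1/2}$. Since $x$ has all moments, Minkowski's inequality shows that the supremum over $\Psi$ of the covariance error has $L^2$ norm $O(n^{-1/2})$. So the bound in (A.8) also holds for $\sup_\Psi|\widehat T_j\psi-T_j\psi|$.

By a union bound, with probability $1-O\{(\log n)^{-2r}\}$, all these errors are at most $\delta/2$ for $j\le p$. On this event, the true curve lies in $\widehat\Psi$, which proves coverage. Moreover, the difference $\psi$ of any two members of $\widehat\Psi$ satisfies
$$|T_j\psi|\le3\delta=n^{-1/2+o(1)}\qquad\text{for all but at most }2s\text{ indices }j\le p. \tag{A.9}$$

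*Recovering the average derivatives.* Put $K=\lceil J_n\rceil$ and $D_n=(\log n)/J_n$. Then $D_n\ge(2a-1)\log\ell_n\to\infty$. By Condition A.3(iii), $K\to\infty$ and $K=o(\log n)$, so $C^K=n^{o(1)}$ for any constant $C$. Since $\log J_n=\log\log n-\log D_n$,
$$K\theta_j^2=e^{-(1+o(1))D_n}\qquad\text{uniformly for }j\asymp\ell_n. \tag{A.10}$$

Let $N=\lfloor(2+c_0)\ell_n\rfloor\le p$, and fix $\gamma_0>0$ such that $2\gamma_0N+2s<N$ for large $n$. Apply Lemma 3 with $\gamma_0$ and $b_i=m_i$, taking $U=V$. For each $k\le K$, some $j\in(\gamma_0N,N]$ satisfies both the inequality of that lemma and the bound in (A.9). By Lemma 2 and (A.10),
$$\eta^K|\theta_j^km_k|\le3\delta+C(2|\theta_j|)^{K+1}\sqrt{(K+1)!}\le n^{-1/2+o(1)}.$$

Fix $\gamma\in(0,1)$ and put $J=\lfloor(1-\gamma)J_n\rfloor$. For $k\le J$, (A.10) gives
$$|m_k|K^{-k/2}\le n^{-1/2+o(1)}e^{(1+o(1))JD_n/2}=n^{-\gamma/2+o(1)}.$$
As $e^{3J}(K/J)^{J/2}=n^{o(1)}$, condition (A.2) holds for large $n$.

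Lemma 4 now bounds the length of each interval by $(2+o(1))\rho(J)$. Letting $\gamma\to0$ gives the stated half-length. On the exceptional event the loss is bounded, and $(\log n)^{-2r}=o\{\rho(J_n)\}$, which gives the risk bound. ∎

**Proof of Theorem 4.** Both lower bounds use two points. If the data under $\psi$ and under $-\psi$ have Kullback–Leibler divergence $o(1)$, then every estimator has risk at least $(1-o(1))\sup_{x,x'\in I}|\Delta_\psi(x,x')|$. Fix $\gamma>0$, which tends to zero at the end.

*(i) Lower bound.* Take $\psi$ from Lemma 5 with $U=w$ and $J=\lceil(1+\gamma)J_n^\circ\rceil$. Let
$$y=\pm g(S)+\varepsilon_0,$$
where $\varepsilon_0\sim N(0,M^2/2)$ is independent of $(z,x)$. This is model (1) with curve $\pm\psi$, with $\alpha=0$, and with $\varepsilon=\pm\{g(S)-f(V)\}+\varepsilon_0$. Indeed $E(\varepsilon\mid z)=0$, and $E\varepsilon^2\le M^2$ for large $n$. The divergence between the two samples is $4nEg(S)^2/M^2$.

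Taylor's theorem and Lemma 1(ii) give $|g(t)|\le C|t|^{J+1}/\sqrt{(J+1)!}$. Bounding the first $J$ terms of $S$ directly, and the rest by Hoeffding's inequality, gives
$$\{E|S|^{2J+2}\}^{1/(2J+2)}\le2\sum_{j\le J}|\theta_j|+C\Big(J\sum_{j>J}\theta_j^2\Big)^{1/2}\le J^{\max(1-a,0)+o(1)}.$$
Therefore
$$Eg(S)^2\le J^{-\{\min(2a-1,1)+o(1)\}J}=n^{-1-\gamma+o(1)},$$
and the divergence tends to zero.

*(i) Upper bound.* If $a\le1$, apply Theorem 3 with $s=0$ and $p=\lceil3\log n\rceil$. Its proof does not use independence between the two samples, so the oracle may use its records for both.

Now let $a>1$. We have
$$|Ee^{iuS}|\le\exp\Big(-cu^2\sum_{j:|u\theta_j|\le1}\theta_j^2\Big)\le\exp(-|u|^{1/a+o(1)}).$$
So $S$ has a continuous density $\varpi$, which is bounded below on some compact interval $I_0$. Let $L_k$ be the orthonormal Legendre polynomials on $I_0$, and put $K=\lceil J_n^\circ\rceil$. The sample mean of $yL_k(S)1(S\in I_0)/\varpi(S)$ estimates $\int_{I_0}gL_k$ without bias, with variance $O\{(k+1)/n\}$.

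Retain the curves in $\Psi$ that match these estimates to within $n^{-1/2}(\log n)^{r+1}$ for all $k\le K$, and report midpoints as in Algorithm 1. The true curve is retained with probability $1-O\{(\log n)^{-2r}\}$.

For a difference of retained curves, let $Q$ be the Taylor polynomial of $g$ of degree $K$ at zero. Lemma 1(ii) gives $\sup_{I_0}|g-Q|\le C^K/\sqrt{K!}=n^{-1/2+o(1)}$. The projection of $g$ on $L_0,\dots,L_K$ is also at most $n^{-1/2+o(1)}$ in norm, and hence so is $\|Q\|_{L^2(I_0)}$. The coefficient bound for polynomials then gives $|m_k|/k!\le n^{-1/2+o(1)}$, with $U=w$. For $k\le J=\lfloor(1-\gamma)K\rfloor$,
$$|m_k|J^{-k/2}\le J^{J/2}n^{-1/2+o(1)}=n^{-\gamma/2+o(1)}.$$
So (A.2) holds, and Lemma 4 gives the upper bound.

*(ii)* The proof of Theorem 3 uses the second sample only through (A.8), which holds in the normal summary model. This gives the upper bound.

For the lower bound, take $\psi$ from Lemma 5 with $U=V$ and $J=\lceil(1+\gamma)J_n\rceil$. Put $\alpha_j=-T_j\psi$ for $j\le s$, and $\alpha_j=0$ otherwise. By Bessel's inequality, $\|\alpha\|_2\le C\|f\|_\infty\to0$, so both $(\psi,\alpha)$ and $(-\psi,-\alpha)$ are allowed.

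Now $\Gamma_j=0$ for $j\le s$, and $\ell_n=s$. By Lemma 2 and the calculation leading to (A.10),
$$\sum_{j>s}\Gamma_j^2\le C(J+1)\|\theta\|_2^2\,\sup_{j>s}\{4(J+1)\theta_j^2\}^{J}=e^{-(1+o(1))JD_n}=n^{-1-\gamma+o(1)}.$$
The divergence is $O(n\sum_j\Gamma_j^2)$, which tends to zero. ∎

**Proof of Corollary 1.** The oracle can simulate $\mathcal D_1$ and compute $\mathcal D_2$, and $\mathcal P_0\subset\mathcal P_s$. Its minimax risk is therefore a lower bound for the minimax risk based on $(\mathcal D_1,\mathcal D_2)$. Under the stated assumptions, $J_n\sim\log n/\{(2a-1)\log\log n\}$, so
$$\frac{\rho(J_n)}{\rho(J_n^\circ)}\longrightarrow\max(1,2a-1)^{r/2}.$$
Both parts now follow from Theorems 3 and 4. ∎
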